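\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{COROLLARY}{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\renewcommand\theenumi{\alph{enumi}}

\newcommand\blam{{\boldsymbol\lambda}}
\newcommand\bmu{{\boldsymbol\mu}}
\newcommand\bnu{{\boldsymbol\nu}}
\newcommand\bi{\mathbf{i}}
\newcommand\fs{\mathfrak{s}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fu{\mathfrak{u}}
\newcommand\fg{\mathfrak{g}}
\newcommand\Sym{\mathfrak{S}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R[1][n]{\mathscr{R}^\Lambda_{#1}}
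\newcommand\vnu{v^{\bnu}}
\newcommand\shift[1]{\langle#1\rangle}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Std{Std}
\DeclareMathOperator\res{res}
\DeclareMathOperator\row{row}

\title{A short construction of the cyclotomic Carter-Payne homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lyle and Mathas that every cyclotomic
Carter-Payne pair gives a non-zero homomorphism of positive degree between
graded Specht modules. The maps are non-zero because of one identity for
divided differences. We also correct the formula for their degree.
\end{abstract}

\maketitle

\section{Introduction}
Carter and Payne~\cite{CP} found non-zero homomorphisms between Specht modules
of the symmetric groups whose partitions differ by moving nodes from one row to
another. When one node is moved, Ellers and Murray~\cite{EM} obtained such a
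map by letting a Jucys-Murphy element act on the restriction of a larger Specht
module. Lyle and Mathas~\cite{LM} carried this idea over to the cyclotomic
quiver Hecke algebras~$\R$ of type~$A$, where it applies to a class of pairs of
multipartitions which they called \textbf{cyclotomic Carter-Payne pairs}. In
the basic example a horizontal strip, whose residues are distinct and do not
exhaust the vertices of the quiver, is raised to an earlier row. In general
several strips are raised at once and they may break into pieces.

Most of the work in~\cite{LM} goes into showing that the maps are non-zero.
This is done by following a leading term through a long sequence of diagram
calculations. Witty~\cite{Witty} later found homomorphisms for bipartitions
which differ by a skew shape. The closest recent work is that of Forsberg
Conde~\cite{FC}, who refines the methods of~\cite{LM}, reproves the case of one
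strip and extends it to sets of nodes in the shape of a partition. The general
pairs of~\cite{LM} are not considered there.

The purpose of this paper is to give a simpler proof of the theorem of Lyle and
Mathas, for all of their pairs. We work over any non-zero commutative ring~$K$,
such as~$\Z$, and write $S^\blam$ for the graded Specht module of~$\R$.

\begin{MainTheorem}[Lyle-Mathas]
Let $(\blam,\bmu)$ be a cyclotomic Carter-Payne pair of multipartitions of~$n$.
There is an explicit integer $\delta>0$, depending only on the pair, for which
$\Hom_{\R}(S^\blam\shift\delta,S^\bmu)\ne0$.
\end{MainTheorem}

The value of $\delta$ is given in Theorem~\ref{T:main}. It is the value stated
in~\cite{LM} whenever the strips are raised without breaking. For some of the
other pairs the formula in \cite[Theorem~3.27]{LM} needs a correction:
in Example~\ref{Ex:degree} there is no non-zero homomorphism of the degree that
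it predicts. (All references to~\cite{LM} are to the arXiv version.)

Over a field, Brundan and Kleshchev~\cite{BK} identify $\R$ with a cyclotomic
Hecke algebra $\mathscr H^\Lambda_n$ of quantum characteristic~$e$, and
$S^\blam$ becomes the usual Specht module $\underline S^\blam$ by
\cite[Theorem~6.23]{KMR}. Forgetting the grading gives the following.

\begin{COROLLARY}
If $(\blam,\bmu)$ is a cyclotomic Carter-Payne pair then
$\Hom_{\mathscr H^\Lambda_n}(\underline S^\blam,\underline S^\bmu)\ne0$.
\end{COROLLARY}

As in \cite{EM,LM}, the map is induced by multiplication by a monomial~$L$ in
the generators $y_{n+1},y_{n+2},\dots$ on $S^{\blam\cup\bmu}$. The difference is
that we never compute the image of a vector. Instead we write down a
vector~$u$ and words $\phi$, $\phi^*$ and $\omega$ in the generators~$\psi_r$
such that
\[ u\,\phi L\phi^*\omega=u. \]
So multiplication by $L$ can be undone on $u\phi$, and this forces the map to
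be non-zero. This identity replaces the diagram calculations of~\cite{LM}, the
sequences of tableaux and reduced expressions which index them, and the
induction which controls their error terms. The cases of one node, one strip
and $e=2$ need no separate treatment. The price is that, unlike \cite{LM,FC},
we do not describe the image of the generator of~$S^\blam$.

When one node is moved our identity is the familiar fact that $y_m^{m-1}$ is
non-zero on every non-zero module for the nil-Hecke algebra of rank~$m$;
compare \cite{CR,KL1,Kleshchev}. The general calculation is of the kind used to
categorify the Serre relations~\cite{KL2,Rouquier}.

Section~\ref{S:Specht} recalls the only two results about Specht modules that
we quote, the basis theorem and the branching rule, and proves a triangularity
property of the basis. Section~\ref{S:Pairs} proves the Main Theorem. No result
of~\cite{LM} or~\cite{FC} is used.

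\section{Quiver Hecke algebras and Specht modules}\label{S:Specht}
Modules are graded right modules and $\Hom$ means degree preserving
homomorphisms. The shift $M\shift k$ of $M$ has $M\shift k_d=M_{d-k}$.
Permutations act on the right, and $s_r=(r,r+1)$.

\subsection{Cyclotomic quiver Hecke algebras}
Fix $e\in\{0,2,3,\dots\}$, put $I=\Z/e\Z$ and fix a multicharge
$(\kappa_1,\dots,\kappa_\ell)\in I^\ell$. Let $\Lambda(i)$ be the number of~$l$
with $\kappa_l=i$. Set $Q_{ii}=0$ and, for $i\ne j$, set
$Q_{ij}(x,y)=(x-y)^{\delta_{i+1,j}}(y-x)^{\delta_{i-1,j}}$.

The \textbf{cyclotomic quiver Hecke algebra} $\R$ of
\cite{KL1,KL2,Rouquier} is the $K$-algebra generated by
$\psi_1,\dots,\psi_{n-1}$, $y_1,\dots,y_n$ and $e(\bi)$, for $\bi\in I^n$, with
the following relations. The $e(\bi)$ are orthogonal idempotents with sum~$1$,
and $y_1^{\Lambda(i_1)}e(\bi)=0$ and $\psi_re(\bi)=e(\bi s_r)\psi_r$. The $y_r$
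commute with each other and with the~$e(\bi)$. The element $\psi_r$ commutes
with $y_s$ if $s\ne r,r+1$ and with $\psi_s$ if $|r-s|>1$. Finally,
\begin{gather}
(\psi_ry_{r+1}-y_r\psi_r)e(\bi)=(y_{r+1}\psi_r-\psi_ry_r)e(\bi)
   =\delta_{i_ri_{r+1}}e(\bi),\label{E:dot}\\
\psi_r^2e(\bi)=Q(y_r,y_{r+1})e(\bi),\label{E:square}\\
\begin{split}
&(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})e(\bi)\\
&\qquad=\delta_{i_ri_{r+2}}
   \frac{Q(y_r,y_{r+1})-Q(y_{r+2},y_{r+1})}{y_{r+2}-y_r}\,e(\bi),
\end{split}\label{E:braid}
\end{gather}
where $Q=Q_{i_ri_{r+1}}$. The degrees of $e(\bi)$ and $y_r$ are $0$ and~$2$.
The degree of $\psi_re(\bi)$ is $-2$ if $i_r=i_{r+1}$, and otherwise it is the
degree of the polynomial~$Q$. For $n\le N$ every $\R[N]$-module restricts to an
$\R$-module, on which $y_{n+1},\dots,y_N$ act as endomorphisms.

\subsection{Tableaux and diagrams}
A \textbf{multipartition} $\bnu=(\nu^{(1)}|\dots|\nu^{(\ell)})$ of $N$ is
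identified with its set of \textbf{nodes} $X=(l,r,c)$, where
$1\le c\le\nu^{(l)}_r$. Put $\row X=(l,r)$ and $\res X=\kappa_l+c-r\in I$. Nodes
and rows are ordered lexicographically. A node is \textbf{addable} or
\textbf{removable} if adding it to~$\bnu$, or removing it, gives a
multipartition. For any $i$-node~$X$, that is, any node of residue~$i$, let
$d_X(\bnu)$ be the number of addable $i$-nodes minus the number of removable
$i$-nodes of~$\bnu$ in the rows after $\row X$.

A \textbf{tableau} is a bijection $\ft\colon\bnu\to\{1,\dots,N\}$. Its
\textbf{residue sequence} $\res\ft$ lists the residues of the nodes containing
$1,\dots,N$, and its \textbf{inversions} are the pairs of nodes $X<Y$ with
$\ft(X)>\ft(Y)$. Let $\ft^\bnu$ be the tableau with no inversions, and let
$\Std(\bnu)$ be the set of \textbf{standard} tableaux, whose entries increase
along rows and down columns. If $\ft$ is standard then $\ft_{\downarrow k}$ is
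its subtableau containing $1,\dots,k$. The empty tableau has degree~$0$, and
$\deg\ft=\deg\ft_{\downarrow N-1}+d_X(\bnu)$, where $X=\ft^{-1}(N)$.

A \textbf{word} $D$ is a sequence of letters $\psi_r$ and~$y_r$. Following
\cite{KL1}, we picture it as $N$ strings running down the page, with a crossing
for each $\psi_r$ and a dot for each~$y_r$. The strings start at the nodes
of~$\bnu$, taken in order, and inherit their residues. Writing in each node the
final position of its string gives a tableau~$\ft$. If $D$ has no dots and no
two strings cross twice then $D$ is a \textbf{reduced word} for~$\ft$.

We use three standard facts about symmetric groups~\cite[Chapter~3]{BB}. Two
reduced words for~$\ft$ are related by braid moves, which include the moves
$\psi_r\psi_s\to\psi_s\psi_r$ for $|r-s|>1$. Braid moves turn a non-reduced
word without dots into one containing some~$\psi_r^2$. If every inversion
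of~$\fs$ is an inversion of~$\ft$ then any reduced word for~$\fs$ is the
beginning of a reduced word for~$\ft$.

\subsection{Graded Specht modules}
The \textbf{Specht module} $S^\bnu$ of \cite[Definition~5.9]{KMR} is the
$\R[N]$-module generated by a vector $\vnu$ of degree $\deg\ft^\bnu$ subject to
\begin{equation}\label{E:Specht}
\begin{gathered}
\vnu e(\res\ft^\bnu)=\vnu,\qquad \vnu y_r=0\text{ for all }r,\\
\vnu\psi_r=0\text{ if $r$ and $r+1$ are in the same row of }\ft^\bnu,
\end{gathered}
\end{equation}
and to one \textbf{Garnir relation} for each node $X=(l,r,c)$ with
$(l,r+1,c)\in\bnu$. Only the form of this relation matters here. Let $\fg_X$ be
the tableau whose inversions are the pairs $(l,r,c')$, $(l,r+1,c'')$ with
$c''\le c\le c'$. It has a reduced word $G_X=G\sigma_1\dots\sigma_k$, with
$k\ge0$, in which each $\sigma_h$ exchanges two adjacent bricks of $e$ strings
having the same residue sequence. When multiplied out, the Garnir relation reads
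\begin{equation}\label{E:Garnir}
\vnu G_X=\sum_{G'}a_{G'}\vnu G',\qquad a_{G'}\in\Z,
\end{equation}
where each $G'$ is obtained from $G_X$ by omitting at least one of the~$\sigma_h$.

\begin{Theorem}[{\cite[Theorem~6.23 and Corollary~6.24]{KMR}}]\label{T:basis}
For each $\ft\in\Std(\bnu)$ choose any reduced word $D_\ft$ for~$\ft$. Then the
vectors $v_\ft=\vnu D_\ft$ form a basis of~$S^\bnu$, and $\deg v_\ft=\deg\ft$.
\end{Theorem}

We choose the words which move the largest entry into place first. That is,
$D_\ft=\psi_q\psi_{q+1}\dots\psi_{N-1}D_{\ft_{\downarrow N-1}}$, where $N$ is in
the $q$th node of~$\bnu$. Say that $v_\fs$ \textbf{occurs} in a vector if its
coefficient is non-zero. If $v_\fs$ occurs in $\vnu D$ then $\res\fs$ is the
residue sequence at the bottom of~$D$, by the relations for the~$e(\bi)$.

The next result is the graded branching rule, together with the isomorphism
constructed in its proof. It holds over~$\Z$, and hence over~$K$.

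\begin{Theorem}[{\cite[Theorem~4.11]{BKW}, \cite[\S\S4--5]{Mathas}}]\label{T:branch}
Let $X$ be a removable node of~$\bnu$. The vectors $v_\ft$ with
$\ft^{-1}(N)\ge X$ span an $\R[N-1]$-submodule of~$S^\bnu$, as do those with
$\ft^{-1}(N)>X$. The quotient of the first by the second is isomorphic to
$S^{\bnu\setminus\{X\}}\shift{d_X(\bnu)}$ via
$v_\ft\mapsto v_{\ft_{\downarrow N-1}}$, for $\ft^{-1}(N)=X$.
\end{Theorem}

Applying this $N-n$ times gives the form that we need.

\begin{Corollary}\label{C:branch}
Suppose that each of $n+1,\dots,N$ occupies the same node in $\fs$ as in~$\ft$,
and let $h\in\R$. Then the coefficient of $v_\fs$ in $v_\ft h$ equals the
coefficient of $v_{\fs_{\downarrow n}}$ in $v_{\ft_{\downarrow n}}h$.
\end{Corollary}

\subsection{Strings of one residue}
Lyle and Mathas observed that the relations create no new crossings between
strings of the same residue \cite[Proposition~3.6]{LM}. This is the source of
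their stubborn strings, which are developed further in~\cite{FC}. We prove a
version of this observation in terms of the Bruhat order.

Fix $i\in I$ and let $X_1<\dots<X_m$ be the $i$-nodes of~$\bnu$. For a tableau
$\ft$ let $w_\ft\in\Sym_m$ send $k$ to $l$ when $\ft(X_k)$ is the $l$th smallest
entry of residue~$i$. The \textbf{shadow} of a word~$D$ is the word in
$s_1,\dots,s_{m-1}$ which remains after erasing the dots and the strings of
residue other than~$i$. Let $\Sigma(D)\subseteq\Sym_m$ be the set of products of
subwords of the shadow. If $D$ is a reduced word for $\ft$ then its shadow is a
reduced expression for~$w_\ft$, so $\Sigma(D)=\{w\mid w\le w_\ft\}$ in the
Bruhat order. Exchanging an inverted pair of values moves the larger one to the
right, so
\begin{equation}\label{E:Bruhat}
w\le w'\quad\Longrightarrow\quad
\max_{l\ge k}\,lw\ge\max_{l\ge k}\,lw'\quad\text{for all }k.
\end{equation}

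\begin{Proposition}\label{P:shadow}
If $v_\fs$ occurs in $\vnu D$ then $w_\fs\in\Sigma(D)$.
\end{Proposition}

\begin{proof}
We use induction on the number of crossings in~$D$. Consider a run of
consecutive letters of~$D$ which contains a crossing and has the same residue
sequence at its top and bottom. Replacing this run by a monomial in the $y_r$
gives a word which we call a \textbf{cut} of~$D$. A cut has fewer crossings
than~$D$ and its shadow is a subword of the shadow of~$D$. By induction, cuts
contribute only basis vectors of the required kind.

By \eqref{E:dot} and~\eqref{E:braid}, sliding a dot or making a braid move
changes $\vnu D$ by a linear combination of cuts. Neither operation changes
$\Sigma(D)$. Indeed, the shadow changes by at most a braid move, and the
products of the subwords of either side of a braid relation form the group
generated by its two letters. So we may use both operations freely.

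If $D$ has a dot then we slide one to the top and get zero by~\eqref{E:Specht}.
If $D$ has no dots and is not reduced then we may assume that it
contains~$\psi_r^2$, and \eqref{E:square} gives a combination of cuts. So let
$D$ be a reduced word for~$\ft$. If $\ft$ is standard then we may assume that
$D=D_\ft$, and $w_\ft\in\Sigma(D)$. If some row of $\ft$ is not increasing then
we may assume that $D$ begins with a letter $\psi_r$ which kills~$\vnu$.
Otherwise the rows increase and the entry in some node~$X$ exceeds the entry
below it. Then every inversion of $\fg_X$ is an inversion of~$\ft$, so we may
assume that $D$ begins with~$G_X$, and \eqref{E:Garnir} gives a combination of
cuts.
\end{proof}

\begin{Corollary}\label{C:move}
Let $\fs,\ft\in\Std(\bnu)$ and $0\le p\le N$.
\begin{enumerate}
\item Suppose that $v_\fs$ occurs in $v_\ft g$, where $g$ is a generator of
$\R[N]$ other than~$\psi_p$. If $X$ is an $i$-node with $\ft(X)>p$ then there is
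an $i$-node $Y\ge X$ with $\fs(Y)>p$.
\item Suppose that $v_\fs$ occurs in $v_\ft y_r$, where $r$ is the largest entry
of residue~$i$ in~$\ft$. Then $\fs^{-1}(r)>\ft^{-1}(r)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) Since $g\ne\psi_p$, the tableaux $\fs$ and $\ft$ have the same number~$q$ of
entries of residue~$i$ which are at most~$p$, and $g$ does not add the letter
$s_q$ to the shadow. By Proposition~\ref{P:shadow}, $w_\fs$ is $w$ or $ws_l$,
where $w\le w_\ft$ and $l\ne q$. If $X=X_k$ then $kw_\ft>q$. By
\eqref{E:Bruhat} we have $k'w>q$ for some $k'\ge k$, and then $k'w_\fs>q$. Take
$Y=X_{k'}$.

(b) Let $\ft^{-1}(r)=X_k$. The shadow of $D_\ft$ is $s_ks_{k+1}\dots s_{m-1}$
followed by a word in $s_1,\dots,s_{m-2}$. Its first $m-k$ letters are the
crossings of the string ending at~$r$ with other strings of residue~$i$. Slide
the dot to the top of this string. By \eqref{E:dot} and~\eqref{E:Specht},
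$v_\ft y_r$ is a sum of vectors $\vnu D$, where $D$ is $D_\ft$ with one of these
crossings omitted. If this crossing is $s_l$ then $mw^{-1}>l\ge k$ for all
$w\in\Sigma(D)$. Now apply Proposition~\ref{P:shadow}, noting that $r$ is also
the largest entry of residue~$i$ in~$\fs$.
\end{proof}

\section{Cyclotomic Carter-Payne pairs}\label{S:Pairs}
We first state the Main Theorem precisely. We then construct the map, show that
it is non-zero and find its degree.

\subsection{Pairs and strips}
Let $\blam\ne\bmu$ be multipartitions of~$n$. Put $\bnu=\blam\cup\bmu$,
$A=\bnu\setminus\blam$ and $B=\bnu\setminus\bmu$, so that $A\cap B=\emptyset$.
Let $J$ be the set of residues of the nodes in~$A$, and put $\gamma=|J|$ and
$J^*=\{j\in J\mid j-1\notin J\}$.

Suppose that $C\subseteq\bnu$ and that $\bnu\setminus C$ is a multipartition.
Call $C$ a \textbf{tail} if it consists of one $i$-node $C_i$ for each
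$i\in J$. Call $C$ a \textbf{strip} if it lies in one row, all of its residues
are in~$J$, and its first node has residue in~$J^*$. The next definition
restates \cite[Definition~3.25]{LM}.

\begin{Definition}\label{D:pair}
The pair $(\blam,\bmu)$ is a \textbf{cyclotomic Carter-Payne pair} if $J\ne I$,
both $A$ and $B$ are tails, and
\begin{enumerate}
\item $A_i$ lies in a strip and $\row A_i\le\row B_i$, for all $i\in J$;
\item $\row A_i\le\row A_{i+1}$ and $\row B_i=\row B_{i+1}$, whenever
$i,i+1\in J$.
\end{enumerate}
\end{Definition}

Fix such a pair. As $J\ne I$, the set $J$ is a disjoint union of runs
$j,j+1,\dots$ of consecutive residues, one for each $j\in J^*$. The residues in
a strip are distinct and form the beginning of one of these runs. A strip is
the longest final segment of its row with residues in~$J$, so each row contains
at most one. No node of $\bnu$ lies directly below a node of a strip.

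A strip $C$ is \textbf{active} if $A_i\le X\le B_i$ for every node $X\in C$,
where $i=\res X$.

\begin{Theorem}\label{T:main}
Let $(\blam,\bmu)$ be a cyclotomic Carter-Payne pair and set
\begin{align*}
a&=\textstyle\sum_{i\in J}\#\{\text{addable $i$-nodes $X$ of }\bnu
      \mid\row A_i<\row X\le\row B_i\},\\
b&=\textstyle\sum_{i\in J}\#\{\text{removable $i$-nodes $X$ of }\bnu
      \mid\row A_i<\row X\le\row B_i\},\\
c&=\#\{\text{active strips}\}-|J^*|,\\
d&=\#\{\row A_i\mid i\in J\}-\#\{\row B_i\mid i\in J\}.
\end{align*}
Let $\delta=a-b+2c-d$. Then $\Hom_{\R}(S^\blam\shift\delta,S^\bmu)\ne0$ and
$\delta\ge c>0$.
\end{Theorem}

The integers $a$, $b$ and $d$ are those of \cite[Theorem~3.27]{LM}. In place of
$c$ that theorem counts all strips $C$ with $\row A_j<\row C\le\row B_j$, where
$j$ is the first residue in~$C$. The two counts agree when all of these strips
are active. In particular, they agree if $d=0$, which covers the one-node and
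one-row theorems \cite[Theorems~3.1 and~3.12]{LM}. In general the inactive strips
must be left out.

\begin{Example}\label{Ex:degree}
Take $e=0$, multicharge $(0,0,0,0)$, $\blam=(\emptyset|2|1|2)$ and
$\bmu=(1|2|2|\emptyset)$. This is a cyclotomic Carter-Payne pair with
$\bnu=(1|2|2|2)$ and $J=\{0,1\}$. Each component of $\bnu$ is a strip, but the
second is not active because its $1$-node comes before $A_1=(3,1,2)$. So
$(a,b,c,d)=(0,1,2,1)$ and $\delta=2$. Counting the second strip as well would
give degree~$4$.

The tableau $\ft^\blam$ has degree~$3$ and residue sequence $(0,1,0,0,1)$. The
standard $\bmu$-tableaux with this residue sequence are
\[(3|12|45|\emptyset),\quad(4|12|35|\emptyset),\quad
  (3|45|12|\emptyset),\quad(4|35|12|\emptyset),\]
of degrees $5$, $3$, $3$ and~$1$. None has degree~$7$, so
$\Hom_{\R[5]}(S^\blam\shift4,S^\bmu)=0$.\hfill$\Diamond$
\end{Example}

For tails $T$ and $T'$ write $T\le T'$ if $T_i\le T'_i$ for all $i\in J$.

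\begin{Lemma}\label{L:strips}
We have $A\le B$, and every node of $A\cup B$ lies in an active strip. Moreover,
if $T$ is a tail with $A\le T\le B$ then:
\begin{enumerate}
\item for each $j\in J^*$ the node $T_j$ begins an active strip contained in~$T$;
\item if $T_j=B_j$ for all $j\in J^*$ then $T=B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A tail contains every node of $\bnu$ directly below, or to the right of, one of
its nodes. So no row meets both $A$ and~$B$, and $\row A_i<\row B_i$ for all~$i$.

A node directly below $T_j$ would have residue $j-1\notin J$, so $\bnu$ has no
such node. Hence $T_j$ and the nodes to its right form a strip. This strip lies
in~$T$, so it is active, proving~(a). By Definition~\ref{D:pair}(b), the strips
which begin at the nodes~$B_j$ cover~$B$. This proves (b) and the claim about~$B$.

Finally, let $C$ be a strip which meets~$A$. Its last node is some~$A_k$. If
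$X\in C$ has residue~$i$ then
$\row A_i\le\row A_k=\row X<\row B_k=\row B_i$. If the first inequality is an
equality then $A_i\in C$, so $A_i=X$. Therefore, $C$ is active.
\end{proof}

\subsection{The homomorphism}
List the elements of $J$ as $i_1,\dots,i_\gamma$ so that $i$ comes before $i+1$
whenever both are in~$J$, and write $x_i=y_{n+h}$ if $i=i_h$. Let $U$ be the
union of the active strips and let $m_i$ be the number of $i$-nodes in~$U$. If
$j\in J^*$ then $m_j$ is the number of active strips with first residue~$j$.
Hence
\[ L=\prod_{j\in J^*}x_j^{\,m_j-1}\in\R[n+\gamma] \]
has degree~$2c$. Its action commutes with that of~$\R$.

Let $\Std_J(\bnu)$ be the set of standard $\bnu$-tableaux whose residue sequence
ends with $i_1,\dots,i_\gamma$. If $\ft\in\Std_J(\bnu)$ then the entries greater
than~$n$ occupy a tail $T(\ft)$. Suppose that $v_\fs$ occurs in $v_\ft h$, where
$h\in\R$ or $h=x_i$. Then $\fs\in\Std_J(\bnu)$, and Corollary~\ref{C:move}, with
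$p=n$, shows that
\begin{equation}\label{E:tails}
T(\fs)\ge T(\ft),\qquad\text{with }T(\fs)_i>T(\ft)_i\text{ if }h=x_i.
\end{equation}
Let $M$ be the span of the $v_\ft$ with $\ft\in\Std_J(\bnu)$ and $T(\ft)\ge A$,
modulo the span of those for which also $T(\ft)\not\le B$. By \eqref{E:tails},
$\R$ and the $x_i$ act on~$M$. It has basis $\{v_\ft\mid A\le T(\ft)\le B\}$,
and it has submodules $M_{>A}$ and $M_B$ spanned by the basis vectors with
$T(\ft)\ne A$ and $T(\ft)=B$, respectively.

The nodes of $A$ lie in strips, so $\ft\mapsto\ft_{\downarrow n}$ is a bijection
from the tableaux with tail~$A$ to $\Std(\blam)$. The same holds for $B$
and~$\bmu$. By Corollary~\ref{C:branch},
\begin{equation}\label{E:ends}
M/M_{>A}\cong S^\blam\shift{\deg A}\qquad\text{and}\qquad
M_B\cong S^\bmu\shift{\deg B},
\end{equation}
where $\deg T=\deg\ft-\deg\ft_{\downarrow n}$ for any $\ft\in\Std_J(\bnu)$ with
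tail~$T$.

\begin{Proposition}\label{P:map}
We have $ML\subseteq M_B$ and $M_{>A}L=0$.
\end{Proposition}

\begin{proof}
Suppose that $v_\fs$ occurs in $v_\ft L\in M$. Multiplying by the factors of $L$
one at a time and using~\eqref{E:tails}, we get a chain of tails
\[A\le T(\ft)=T^0\le T^1\le\dots\le T^c=T(\fs)\le B\]
along which the $j$-node advances at least $m_j-1$ times, for each $j\in J^*$.
By Lemma~\ref{L:strips}(a) only $m_j$ positions are open to this node, so it
visits all of them. In particular it ends at~$B_j$, so $T(\fs)=B$ by
Lemma~\ref{L:strips}(b). It also follows that every active strip is contained
in some~$T^k$. Hence each $A_i$ belongs to some~$T^k$, which forces $T^0_i=A_i$.
So $T(\ft)=A$.
\end{proof}

By \eqref{E:ends} and Proposition~\ref{P:map}, multiplication by $L$ induces a
homomorphism
\begin{equation}\label{E:theta}
\theta\colon S^\blam\shift{2c+\deg A-\deg B}\longrightarrow S^\bmu,
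\end{equation}
and $\theta=0$ only if $ML=0$.

\subsection{Non-vanishing}
The set $\bnu\setminus U$ is a multipartition of some $p\le n$. Divide
$p+1,\dots,n+\gamma$ into consecutive \textbf{blocks}, labelled
$i_1,\dots,i_\gamma$ in this order, where the $i$-block has $m_i$ elements. Let
$\fu$ be the tableau which agrees with $\ft^{\bnu\setminus U}$ outside~$U$ and
which has the $i$-block, in \emph{decreasing} order, in the $i$-nodes of~$U$.
Since $U$ is a union of strips, $\fu$ is standard. By Lemma~\ref{L:strips}, its
largest entry of residue $i\in J$ is in~$A_i$.

Choose a reduced word $D$ for $\fu$ which ends with a reduced word for the
permutation that reverses every block, and set $u=\vnu D$. On strings of a
single residue the $\psi_r$ satisfy the braid relations and have square zero.
Therefore,
\begin{equation}\label{E:killed}
u\psi_r=0\qquad\text{if $r$ and $r+1$ are in the same block.}
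\end{equation}
Let $\omega$ be the product of these $\psi_r$, in decreasing order of~$r$. Let
$\phi$ be a reduced word which takes the last string of the $i_h$-block to
position $n+h$, for each~$h$, and keeps the other strings in order. Let $\phi^*$
be $\phi$ read backwards. These three words involve only letters $\psi_r$ with
$r>p$.

\begin{Lemma}\label{L:key}
We have $u\,\phi L\phi^*\omega=u$.
\end{Lemma}

\begin{proof}
Write $z_{i,1},\dots,z_{i,m_i}$ for the $y_r$ with $r$ in the $i$-block, in
order, and put $z_i=z_{i,m_i}$. In $\phi$ the last string of each block crosses
all but the last string of each later block, and there are no other crossings.
Strings which cross have different residues, so dots pass through these
crossings. Undo the double crossings in $\phi L\phi^*$ from the middle outwards,
using~\eqref{E:square}. The only factors other than~$1$ arise when the last
string of the $(i-1)$-block crosses a string of the $i$-block. (If $e=2$ then
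there is only one block and $\phi$ is empty.) Hence
\[
u\,\phi L\phi^*=u\prod_{i\in J}f_i,\qquad\text{where }
f_i=\begin{cases}
z_i^{\,m_i-1},&\text{if }i\in J^*,\\[2pt]
\prod_{l<m_i}(z_{i-1}-z_{i,l}),&\text{if }i\notin J^*.
\end{cases}
\]

Let $\partial_rf=(f-f^{s_r})/(y_{r+1}-y_r)$ be the divided difference of a
polynomial~$f$. If $r$ and $r+1$ are in the same block then \eqref{E:dot}
and~\eqref{E:killed} give $uf\psi_r=u\,\partial_rf$. Applied in decreasing
order, the divided differences of the $i$-block send $f_i$ to~$1$. For
$i\in J^*$ they produce complete symmetric polynomials of degrees
$m_i-2,\dots,0$ in turn, and for $i\notin J^*$ each of them removes the last
remaining factor. Now $\omega$ treats the blocks from last to first, and $f_i$
involves no variable from a block after the $i$-block. So $\omega$ removes
$f_{i_\gamma},\dots,f_{i_1}$ in turn, leaving~$u$.
\end{proof}

\begin{Example}
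Let $e=0$, $\blam=(\emptyset|2)$ and $\bmu=(2|\emptyset)$, with multicharge
$(0,0)$. Then $\fu=(24|13)$, $L=y_3$, $\phi=\psi_2$ and $\omega=\psi_3\psi_1$.
The calculation above is
\[u\,\psi_2y_3\psi_2\,\psi_3\psi_1=u\,y_2(y_2-y_3)\psi_3\psi_1
   =u\,y_2\psi_1=u.\]
The blocks are $\{1,2\}$ and $\{3,4\}$, with $f_0=y_2$ and
$f_1=y_2-y_3$.\hfill$\Diamond$
\end{Example}

\begin{Proposition}\label{P:nonzero}
The homomorphism $\theta$ is non-zero.
\end{Proposition}

\begin{proof}
Suppose that $v_\ft$ occurs in $u\phi$, so that $\ft\in\Std_J(\bnu)$. For each
$i\in J$ the words $D\phi$ and $D$ have the same shadow, so $w_\ft\le w_\fu$ by
Proposition~\ref{P:shadow}. The largest entry of residue~$i$ in $\fu$ is
in~$A_i$, so $T(\ft)_i\ge A_i$ by~\eqref{E:Bruhat}. Hence $u\phi$ represents an
element of~$M$.

Let $Z\subseteq S^\bnu$ be spanned by the $v_\ft$, for $\ft\in\Std(\bnu)$, such
that $\ft(X)>p$ for some $i\in J$ and some $i$-node $X>B_i$. By
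Corollary~\ref{C:move}(a), $Z\psi_r\subseteq Z$ for all $r>p$. If $\theta=0$
then $u\phi L$ is a combination of vectors $v_\ft$ with $T(\ft)\not\le B$, so it
lies in~$Z$. Lemma~\ref{L:key} then gives $u\in Z\phi^*\omega\subseteq Z$.

On the other hand, replacing $v_\fu$ by $u$ gives another basis of $S^\bnu$ by
Theorem~\ref{T:basis}, so $v_\fu$ occurs in~$u$. The entries of $\fu$ greater
than~$p$ all lie in active strips, so $v_\fu$ is not one of the basis vectors
spanning~$Z$. Therefore $u\notin Z$, and $\theta\ne0$.
\end{proof}

\subsection{The degree}
Only some counting remains.

\begin{proof}[Proof of Theorem~\ref{T:main}]
By \eqref{E:theta} and Proposition~\ref{P:nonzero}, it is enough to show that
$\deg A-\deg B=a-b-d$ and $\delta\ge c>0$. Different runs of $J$ occupy
different rows of a tail. So $B$ meets $|J^*|$ rows, $A$ meets $|J^*|+d$ rows,
and $d$ is the number of $i$ with $i,i+1\in J$ and $\row A_i<\row A_{i+1}$.

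Let $T$ be $A$ or~$B$. Then $\deg T=\sum_{i\in J}d_{T_i}(\bnu_i)$, where $\bnu_i$
is obtained from $\bnu$ by removing the nodes $T_k$ with $k$ listed after~$i$.
Of these nodes only $T_{i+1}$, when $i+1\in J$, is adjacent to an $i$-node. It
lies in a strip together with its left neighbour. So its removal makes that
neighbour removable, while the position below it is addable neither before nor
after. Thus $d_{T_i}(\bnu_i)=d_{T_i}(\bnu)-1$ if $i+1\in J$ and
$\row T_i<\row T_{i+1}$, and $d_{T_i}(\bnu_i)=d_{T_i}(\bnu)$ otherwise. It
follows that
\[\deg A-\deg B=\sum_{i\in J}\bigl(d_{A_i}(\bnu)-d_{B_i}(\bnu)\bigr)-d=a-b-d.\]

Now let $X$ be a removable $i$-node counted by~$b$, in row $(l,r)$. Let
$j,j+1,\dots,j+k=i$ be the part of its run up to~$i$, and put
$g=\nu^{(l)}_r-\nu^{(l)}_{r+1}\ge1$. If $g>k$ then the last $k+1$ nodes of this
row form a strip. By Definition~\ref{D:pair}(b) and Lemma~\ref{L:strips}, this
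strip is active and disjoint from~$A$. If $g\le k$ then the row contains no
strip, so $(l,r)<\row B_i$. In this case row $(l,r+1)$ has an addable node of
residue $i-g\in\{j,\dots,i-1\}$, and this node is counted by~$a$. Different
nodes $X$ give different strips or addable nodes.

Of the $|J^*|+c$ active strips exactly $|J^*|+d$ meet~$A$. Hence
$b\le a+(c-d)$, which says that $\delta\ge c$. Finally, $c\ge|J^*|>0$ because
$A_j$ and $B_j$ begin different active strips for each $j\in J^*$.
\end{proof}

\end{document}
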